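\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kb}{{\bar k}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gant}{G_{\mathrm{ant}}}
\newcommand{\tC}{\tilde C}
\newcommand{\tD}{\tilde D}

\begin{document}

\title{Algebraic groups as automorphism groups of smooth projective varieties: the optimal dimension}
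\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over any field, an abelian variety of dimension $g$ with finitely many geometric group automorphisms is the automorphism group of a smooth projective variety of dimension $g+1$. Over an infinite perfect field, every smooth algebraic group of dimension $d$ that is the automorphism group of some smooth projective variety is already so in dimension $d+1$. Both bounds are optimal.
\end{abstract}

\section{Introduction}

In this paper we ask how large a smooth projective variety must be in order to have a prescribed automorphism group. Given a projective variety $X$ over a field $k$, we write $\Aut(X)$ for its automorphism group scheme and $\Aut^0(X)$ for the identity component. Algebraic groups are smooth and of finite type, but need not be connected or linear. We prove the following.
\begin{itemize}
\item Over any field, an abelian variety $A$ of dimension $g\geq1$ is the automorphism group of a smooth projective variety of dimension $n$ if and only if $A_\kb$ has finitely many group automorphisms and $n\geq g+1$ (Theorem \ref{thm:abelian}).
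\item Over an infinite perfect field, an algebraic group of dimension $d$ that is the automorphism group of some smooth projective variety is the automorphism group of one of dimension $n$, for every $n\geq d+1$ (Corollary \ref{cor:main}).
\item Over any perfect field, every linear algebraic group of dimension $d$ is $\Aut(X)$, and every connected algebraic group of dimension $d$ is $\Aut^0(X)$, for a smooth projective variety $X$ of any given dimension $n\geq d+1$ (Theorem \ref{thm:general}).
\end{itemize}
There is no $d\geq 1$ for which the bound $d+1$ can be lowered in these statements (Theorem \ref{thm:lower}). For groups other than abelian varieties we leave open the case of imperfect fields, and that of the full automorphism group when $k$ is finite and the group is not linear.

The finiteness criterion for abelian varieties is due to Lombardo and Maffei \cite{LM}, who work over $\mathbb C$ and obtain dimension $g+2$. It was extended to algebraically closed fields by Blanc and Brion \cite{BB} and to all fields by Florence \cite{Fl1}, with varieties of dimension at least $2g$. Brion \cite{Br14} realized connected groups as $\Aut^0(X)$ in dimension $2d$, with $X$ smooth in characteristic zero. Brion and Schr\"oer \cite{BS} did so over any field with $X$ normal of dimension $\max(2d,3)$, and noted that smoothness was open in positive characteristic. Florence \cite{Fl2} realized every linear group scheme, over any field, as the automorphism group of a blow-up of a projective space. The case $d=0$ is that of curves \cite{MV,Bra}.

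We borrow from \cite{LM,BB} the idea of twisting $A$ by a finite subgroup, and from \cite{Br14,BS} that of viewing $G$ as the centralizer of the right translations on a two-sided compactification. The saving in dimension comes from fibring over a curve. For abelian varieties we allow multiple fibres; for general groups we twist the compactification by a torsor whose associated bundles have few sections.

\medskip
\textbf{Conventions.} Varieties, and smooth curves, are geometrically integral, and faithful actions have trivial scheme-theoretic kernel. We use two standard facts. First, if $G$ acts faithfully on a smooth projective variety $X$ and $h^0(X,T_X)\leq\dim G$, then $\Aut(X)$ is smooth with identity component $G^0$, so that the equality $\Aut(X)=G$ can be tested on $\kb$-points. Second (Serre's lemma \cite[\S21]{Mu}), a group automorphism of finite order of an abelian variety $A$ is trivial if it is trivial on $A[\ell]$ for an odd prime $\ell$ invertible in $k$.

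\section{Obstructions}

In this section we show that one extra dimension is needed in general.

\begin{theorem}\label{thm:lower}
Let $G$ be an algebraic group of dimension $d\geq1$ acting faithfully on a smooth projective variety $X$ of dimension at most $d$.
\begin{enumerate}
\item If $G$ is an abelian variety, then $\Aut(X)\neq G$.
\item If $G=\Ga\times\Gm^{d-1}$, then $\Aut^0(X)\neq G$.
\end{enumerate}
\end{theorem}

By Chevalley's theorem, an algebraic group $G$ over a perfect field has a largest connected linear algebraic subgroup $L$, and $G^0/L$ is an abelian variety. For $G$ over any field, let $\Gamma(G)$ be the group of automorphisms of the algebraic group $G^0_\kb$ that fix pointwise the subgroup $L$ of $G_\kb$. It is trivial if $G$ is linear, and it is the group of all group automorphisms of $G_\kb$ if $G$ is an abelian variety. We shall need the following results of Brion, \cite[Theorem 2]{Br10} and \cite[Theorems 2 and 1]{Br19}.

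\begin{theorem}\label{thm:Brion}
Let a connected algebraic group $G$ act faithfully on a normal projective variety $X$ over an algebraically closed field.
\begin{enumerate}
\item There is an equivariant morphism from $X$ to a quotient of $G/L$ by a finite subgroup scheme.
\item If $\Gamma(G)$ is infinite, then $G$ has infinite index in $\Aut(X)$.
\item If $G$ is linear and has a dense orbit, then $\Aut(X)_{\mathrm{red}}$ is a linear algebraic group.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $k=\kb$. A general point of $X$ has finite stabilizer. In case (1) this follows from Theorem \ref{thm:Brion}(1). In case (2) it holds because a subgroup of positive dimension contains $\Ga$ or a nontrivial subtorus, and a faithful action of a torus is generically free. So $G$ has a dense orbit. As $G$ is commutative and acts faithfully, this orbit is isomorphic to $G$. In case (1) we get $X\cong G$, which has the automorphism $-1$.

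In case (2) we have $\operatorname{Pic}(G)=0$, so there is an ample divisor $\Delta$ supported on $X\setminus G$. Each $H^0(X,\cO(j\Delta))\subset\cO(G)$ is stable under the torus, hence spanned by functions $P(z)\chi$, with $z$ the coordinate on $\Ga$, $P$ a polynomial and $\chi$ a character. The valuation $v$ attached to a component of $X\setminus G$ is $G$-invariant, so its restriction to $k(z)$ is a multiple of the degree. Thus $v(P(cz)\chi)=v(P(z)\chi)$ for all $c\in k^\times$. The action $z\mapsto cz$ of $\Gm$ therefore preserves all the spaces $H^0(X,\cO(j\Delta))$ and extends to $X$. It does not commute with $G$.
\end{proof}

\section{Abelian varieties over an arbitrary field}

\begin{theorem}\label{thm:abelian}
Let $A$ be an abelian variety of dimension $g\geq1$ over a field $k$. There is a smooth projective variety $X$ of dimension $n$ with $\Aut(X)\cong A$ if and only if $\Gamma(A)$ is finite and $n\geq g+1$.
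\end{theorem}

Both conditions are necessary by Theorems \ref{thm:lower} and \ref{thm:Brion}. We assume them for the rest of this section and put $h=n-g$.

\subsection{Construction of the example}

The following proposition is proved in \S\ref{sect:cover}.

\begin{proposition}\label{prop:cover}
Let $\ell$ be a prime invertible in $k$ and $F$ a nonzero commutative finite \'etale $k$-group killed by $\ell$. There is a smooth projective curve $D$ of genus at least $2$ with a faithful action of $F$, such that $D/F=\PP^1_k$ and the branch locus $\Delta\subset\PP^1(\kb)$ has trivial stabilizer in $\mathrm{PGL}_2(\kb)$.
\end{proposition}

\begin{definition}
Choose distinct odd primes $\ell_1,\dots,\ell_h$ invertible in $k$, and let $D_i,\Delta_i$ be given by Proposition \ref{prop:cover} for the group $A[\ell_i]$. The subgroup $F=\bigoplus A[\ell_i]$ of $A$ acts on $D=\prod D_i$. We set $X=(A\times D)/F$, where $b\cdot(a,x)=(a-b,bx)$.
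\end{definition}

The action of $F$ on $A\times D$ is free, so $X$ is a smooth projective variety of dimension $n$. The group $A$ acts on $X$ by translations $\tau_a$. The geometric fibres of $\pi:X\to D/F=(\PP^1)^h$ are the orbits, and $\pi_*\cO_X=\cO$. The stabilizer of the point $[a,x]$ is the stabilizer of $x$ in $F$. Over the complement $U$ of the branch locus $\pi$ is an $A$-torsor; in particular the action is faithful.

\subsection{Determination of $\Aut(X)$}

A vector field on $X$ lifts to the \'etale cover $A\times D$, whose space of vector fields is $\Lie A$. Hence $\Aut(X)$ is smooth and $\Aut^0(X)=A$. We now assume $k=\kb$ and let $\varphi$ be an automorphism of $X$. It normalizes $A$, so $\varphi\tau_a\varphi^{-1}=\tau_{u(a)}$ for some $u\in\Gamma(A)$.

Since $\varphi$ permutes the orbits, it descends to an automorphism of $(\PP^1)^h$. For each $i$ this automorphism preserves the locus $\{t_i\in\Delta_i\}$, over which the stabilizers have order divisible by $\ell_i$. So it preserves each factor and each $\Delta_i$, and is the identity. Thus $\varphi$ preserves every orbit.

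Let $I\subset A[\ell_1]$ be the stabilizer of a ramification point of $D_1$. Complete this point to $x\in D$ using unramified points of the other factors, and put $z=[0,x]$. After composing $\varphi$ with a translation, which does not change $u$, we have $\varphi(z)=z$. Then $u$ preserves the stabilizer $I$ of $z$, as well as the character by which $I$ acts on $\det T_zX$. This character is given by the action of $I$ on the tangent line of $D_1$, so it is faithful. Hence $u$ fixes $I$ pointwise. The groups $I$ generate $A[\ell_1]$, because $\PP^1$ is simply connected, and Serre's lemma gives $u=\mathrm{id}$.

So $\varphi$ is an automorphism of the $A$-torsor $\pi^{-1}(U)\to U$, and is given by a morphism $U\to A$. This morphism is constant since $U$ is rational, which proves Theorem \ref{thm:abelian}. \qed

\subsection{A cover of $\PP^1$ with asymmetric branch locus}\label{sect:cover}

We prove Proposition \ref{prop:cover}. Let $k'/k$ be a finite Galois extension splitting $F$ and $\mu_\ell$. Choose $s\geq7$ nonzero homomorphisms $r_1,\dots,r_s:\mu_\ell\to F$ over $k'$, whose sum is zero and whose images generate $F$; for instance, repeat $4\ell$ times each element of a basis of $\Hom(\mu_\ell,F)$.

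We claim that, after enlarging $k'$, there are $x_1,\dots,x_s\in k'$ whose $s[k':k]$ conjugates are distinct and form a set $\Delta$ with trivial stabilizer. If $k$ is infinite, the tuples of conjugates are Zariski dense in $\kb^{s[k':k]}$, and a general set of at least five points has trivial stabilizer.

If $k=\FF_q$, take $k'=\FF_{q^m}$ with $m$ large. The proportion of tuples whose conjugates are not distinct tends to $0$. For the others, an element $\sigma\neq1$ of the stabilizer is determined by $\sigma(x_1),\sigma(x_2),\sigma(x_3)$, hence by at most six of the $x_i$. For the first index $j$ not among these six, write $\sigma(x_j)=x_{j'}^{q^a}$ with $0\leq a<m$. There are at most $(sm)^4$ ways to choose which conjugates these four images are. Fix one of them, and fix the $x_i$ with $i\neq j$. If $j'\ne j$, then $x_j$ is determined. If $j'=j$, then $x_j$ satisfies a nontrivial equation of degree at most $q^{m/2}+1$ (when $a>m/2$, raise the relation to the power $q^{m-a}$). The proportion of bad tuples is thus at most $(sm)^4(q^{m/2}+1)q^{-m}+o(1)$, and the claim follows.

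Write $(t-x)$ for the Kummer class of $t-x$ in $H^1(k'(t),\mu_\ell)$, and let $\xi\in H^1(k(t),F)$ be the corestriction of $\sum_i r_{i*}(t-x_i)$. The restriction of $\xi$ to $k'(t)$ is
\[
\sum_i\ \sum_{\gamma\in\mathrm{Gal}(k'/k)}(\gamma r_i)_*(t-\gamma x_i).
\]
It is ramified at $\gamma x_i$, with inertia group the image of $\gamma r_i$, and nowhere else, since $\sum r_i=0$. The inertia groups generate $F$, so the corresponding torsor is geometrically connected. The normalization $D$ of $\PP^1_k$ in this torsor is smooth, being \'etale locally trivial or a union of covers $w^\ell=t-x$. Its genus is at least $2$ by the Riemann--Hurwitz formula. \qed

\section{Algebraic groups over a perfect field}

From now on $k$ is perfect.

\begin{theorem}\label{thm:general}
Let $G$ be an algebraic group of dimension $d$ over $k$, and let $n\geq d+1$.
\begin{enumerate}
\item There is a smooth projective variety $X$ of dimension $n$, with a faithful action of $G$, such that $\Aut^0(X)=G^0$.
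\item If $G$ is linear, or if $k$ is infinite and $\Gamma(G)$ is finite, then $X$ can be chosen so that $\Aut(X)=G$.
\end{enumerate}
\end{theorem}

Combining this with Theorem \ref{thm:Brion}(2) we obtain:

\begin{corollary}\label{cor:main}
If $k$ is infinite and $G$ is the automorphism group of a smooth projective variety, then it is the automorphism group of a smooth projective variety of any dimension $n\geq\dim G+1$.
\end{corollary}

We put $A=G^0/L$ and $Q=G/L$. Recall from \cite[\S\S3.3, 5.1]{Br17} that $G$ has a largest subgroup $\Gant$ with $\cO(\Gant)=k$. It is smooth and connected, $G^0=\Gant L$, and every morphism $\Gant\to G$ sending $1$ to $1$ is a homomorphism to the centre of $G^0$.

\subsection{Construction of the example}

We use two auxiliary results, proved in \S\ref{sect:compact} and \S\ref{sect:curve}.

\begin{theorem}\label{thm:compact}
There is a smooth projective $k$-scheme $Y$ that contains $G$ as a dense open subscheme, such that left and right multiplication extend to $Y$ and the quotient map extends to a morphism $q:Y\to Q$. The geometric fibres of $q$ are smooth projective varieties, in each of which the corresponding coset of $L$ is dense.
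\end{theorem}

\begin{theorem}\label{thm:curve}
Let $F$ be a finite \'etale $k$-group, $k'/k$ a finite Galois extension splitting $F$, $A$ an abelian variety, and $r,m$ positive integers. There are $F$-torsors $\tC\to C$, with $\tC$ a smooth projective curve and $C$ of arbitrarily large genus, such that:
\begin{itemize}
\item[(a)] for every normal subgroup $F_0$ of $F_\kb$, all automorphisms of $\tC_\kb/F_0$ are induced by $F(\kb)$;
\item[(b)] there are distinct closed points $x_1,\dots,x_r\in C$, whose residue fields contain $k'$ and over which the torsor is trivial, whose preimage $\Sigma\subset\tC$ satisfies $H^0(\tC,\cO(m\Sigma))=k$;
\item[(c)] if $k$ is infinite, every morphism $\tC_\kb\to A_\kb$ is constant.
\end{itemize}
\end{theorem}

\subsubsection{The group $H$ and the representation $V$}

By \cite[Theorem 1.1]{Br15}, an algebraic group has a finite subgroup scheme that meets all its geometric components. Since $k$ is perfect we may take it reduced, hence \'etale. Choose such a subgroup of $Q$, multiply it by $A[\ell]$ for an odd prime $\ell$ invertible in $k$, and let $H\subset G$ be the preimage of the product. Then $H$ is a linear algebraic group with
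\[
H^0=L,\qquad G=G^0H,\qquad A[\ell]\subset H/L.
\]
By the same result, $H=LF$ for a finite \'etale subgroup $F$ of $H$.

Let $H$ act on $Y$ by $\rho(h)y=yh^{-1}$. The subscheme $Z=q^{-1}(H/L)$ is $H$-stable, and is geometrically a finite disjoint union of smooth compactifications of $L$. By Theorem \ref{thm:Brion}(3), the group $M=\Aut(Z)_{\mathrm{red}}$ is linear. Fix an embedding $M\subset\mathrm{GL}(V_1)$ and consider the representation
\[
V=\End(V_1)\oplus H^0(Y,T_Y)
\]
of $H$, which acts through $\rho$, by conjugation on the first summand.

\subsubsection{An $H$-torsor with few equivariant functions}

\begin{lemma}\label{lem:torsor}
There are a smooth projective variety $B$ of dimension $n-d$ and a geometrically integral $H$-torsor $E\to B$ such that, over $\kb$:
\begin{itemize}
\item[(i)] every $H$-equivariant morphism $E\to V$ is constant;
\item[(ii)] $B'=E/(H\cap G^0)$ is a product of curves of genus at least $2$, and every automorphism of $B'$ lies over the identity of $B$;
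\item[(iii)] if $k$ is infinite or $A=0$, every morphism $E\to A$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in V_\kb$. If $u:\mathbb A^1\to L_\kb$ is a morphism with $u(0)=1$ and $u(t^{-1})v$ has no pole at $t=0$, then the polynomial $u(z)v$ is constant, so the image of $u$ fixes $v$. If $\lambda$ is a cocharacter of $L_\kb$ and neither $\lambda(t)v$ nor $\lambda(t^{-1})v$ has a pole at $t=0$, then $\lambda$ fixes $v$. The images of all such $u$ and $\lambda$ generate $L_\kb$, because connected unipotent groups are affine spaces. Since $V$ has finite dimension, there are a finite Galois extension $k'/k$ splitting $F$ and elements $\gamma_1,\dots,\gamma_r\in L(k'[t,t^{-1}])$ such that
\begin{equation}\label{eq:loops}
\text{a vector $v\in V_\kb$ is fixed by $L$ whenever no $\gamma_iv$ has a pole at $t=0$.}
\end{equation}
Let $m\geq 1$ bound the orders at $t=0$ of the poles of the matrices $\gamma_i^{-1}$ acting on $V$. Take $\tC\to C$ as in Theorem \ref{thm:curve}, with $C$ of genus at least $2$, and let $E_0=H\times^F\tC$ be the induced $H$-torsor.

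The completed local ring of $C$ at $x_i$ is $k_i[[t]]$ with $k_i\supset k'$, and $\tC\subset E_0$ has a section $e_i$ over it. By formal gluing \cite{BL} there is an $H$-torsor $E\to C$ that coincides with $E_0$ away from the $x_i$, and for which $\gamma_ie_i$ extends to a section over $\Spec k_i[[t]]$. Since the $\gamma_i$ lie in $L$, we have
\[
E/L=\tC/(F\cap L),\qquad E/(H\cap G^0)=\tC/(F\cap G^0).
\]
In particular $E$ is geometrically integral, and (ii) holds by (a). A morphism $E_\kb\to A_\kb$ factors through $E/L$, because $L_\kb$ is rational; so (iii) holds by (c).

Equivariant morphisms $E\to V$ are the sections of a vector bundle on $C$, so we may check (i) over $k$. Let $s$ be such a morphism, and $s_0$ its restriction to $\tC\setminus\Sigma$. Since $\gamma_is_0(e_i)=s(\gamma_ie_i)$ is regular, $s_0(e_i)$ has a pole of order at most $m$. By $F$-equivariance, $s_0$ has poles of order at most $m$ all along $\Sigma$. By (b) it is a constant $v$. This vector is fixed by $F$, and by \eqref{eq:loops} it is fixed by $L$. Hence $s=v$ on the dense subset $H\cdot(\tC\setminus\Sigma)$, which proves (i).

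This settles the case $n=d+1$. In general, Theorem \ref{thm:curve} with trivial $F$ gives curves $C_2,\dots,C_{n-d}$ that have no nontrivial geometric automorphisms, satisfy (c), and have distinct genera larger than that of $\tC$. Replace $C$ and $E$ by their products with $\prod C_i$. Properties (i) and (iii) clearly persist. So does (ii), because an automorphism of a product of curves of distinct genera at least $2$ is a product of automorphisms.
\end{proof}

\begin{definition}
We set $X=(Y\times E)/H$, where $h\cdot(y,e)=(yh^{-1},he)$.
\end{definition}

Some ample line bundle on $Y$ is $L$-linearized, so $(Y\times E)/L$ is a smooth projective scheme, and so is its quotient $X$ by the free action of $H/L$. The map $p:X\to B$ is an \'etale locally trivial bundle with fibre $Y$. It factors through a bundle $X\to B'$ whose fibre is the component $Y^0$ of $Y$ containing $G^0$. Thus $X$ is a smooth projective variety of dimension $n$. The group $G$ acts on $X$ by left multiplication on $Y$, and the action is free on the open subset $(G\times E)/H$.

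\subsection{Determination of $\Aut(X)$}

\subsubsection{Vector fields}

Since $B'\to B$ is \'etale, (ii) gives $H^0(X,p^*T_B)=H^0(B',T_{B'})=0$. So every vector field on $X$ is vertical, and corresponds to an equivariant morphism $E\to H^0(Y,T_Y)$. By (i),
\[
H^0(X,T_X)=H^0(Y,T_Y)^H.
\]
Trivialize $T_G$ by the right-invariant vector fields. The restriction to $G$ of an element of $H^0(Y,T_Y)^H$ then becomes a morphism $G/H\to\Lie G$. This morphism is constant, because $G/H$ is a complete variety. Hence $h^0(X,T_X)\leq d$, which proves part (1) of Theorem \ref{thm:general}.

\subsubsection{Proof of Theorem \ref{thm:general}(2)}

We work over $\kb$. Let $\varphi$ be an automorphism of $X$. The variety $Y^0$ is fibred in rational varieties over $A$, so it has no nonconstant map to a curve of genus at least $2$. By (ii), $\varphi$ descends to an automorphism of $B'$, and therefore lies over the identity of $B$. Pulling back to $X\times_BE=Y\times E$ we obtain a family $(\varphi_e)_{e\in E}$ of automorphisms of $Y$ with
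\begin{equation}\label{eq:equiv}
\varphi_{he}=\rho(h)\,\varphi_e\,\rho(h)^{-1}\qquad(h\in H).
\end{equation}

We first show that $\varphi_e$ does not depend on $e$. The components of $Q$ are copies of $A$. So the point $q(\varphi_e(y))$ is independent of $e$ by (iii), and it depends only on $q(y)$ since the fibres of $q$ are rational. Thus all the $\varphi_e$ permute the fibres of $q$ by the same permutation $\psi$ of $Q(\kb)$. By \eqref{eq:equiv}, $\psi$ commutes with right multiplication by $H$. After composing $\varphi$ with an element of $G$ we may assume $\psi(1)=1$. Then $\psi$ fixes $H/L$ pointwise, and each $\varphi_e$ preserves $Z$. The morphism
\[
E\longrightarrow M\subset V,\qquad e\longmapsto\varphi_e|_Z
\]
is equivariant by \eqref{eq:equiv}, hence constant by (i).

For $e,e'\in E$, the automorphism $\theta=\varphi_{e'}^{-1}\varphi_e$ therefore preserves each fibre of $q$ and is the identity on $Z$. Consider the morphism
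\[
\Gant\longrightarrow M,\qquad a\longmapsto (a^{-1}\theta a)|_Z,
\]
where $a$ acts by left multiplication. It is constant, because $M$ is affine. So $\theta(ay)=ay$ for all $a\in\Gant$ and $y\in Z$. Since $G=\Gant H$ we have $Y=\Gant Z$, and $\theta$ is the identity.

Hence all the $\varphi_e$ are equal to one automorphism $\phi$, which commutes with right multiplication by $H$. It preserves $G$, which is the union of the open $L$-orbits in the fibres of $q$. Composing with an element of $G$ once more, we may assume $\phi(1)=1$; then $\phi$ fixes $H$ pointwise. The restriction of $\phi$ to $\Gant$ is a homomorphism to the centre of $G^0$, and $\phi(al)=\phi(a)l$ for $a\in\Gant$ and $l\in L$. It follows that $\phi|_{G^0}$ is a group automorphism, so it belongs to the finite group $\Gamma(G)$.

The automorphism of $A$ induced by $\phi$ has finite order and fixes $A[\ell]\subset H/L$ pointwise, so it is trivial by Serre's lemma. Thus $g\mapsto\phi(g)g^{-1}$ maps $G^0$ to $L$. It factors through the complete variety $A=G^0/L$, so it is constant. Therefore $\phi$ is the identity on $G^0$, and hence on $G=G^0H$. This shows that $\varphi\in G$. \qed

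\subsection{A smooth equivariant compactification}\label{sect:compact}

In this section we prove Theorem \ref{thm:compact} without using resolution of singularities. The following lemma is due to McNinch \cite{Mc} when $G$ is connected and linear.

\begin{lemma}\label{lem:linear}
Let $G$ act by group automorphisms on a connected unipotent algebraic group $U\neq1$ whose only $G$-stable connected algebraic subgroups are $1$ and $U$. Then $U$ is equivariantly isomorphic to the additive group of a representation of $G$.
\end{lemma}

\begin{proof}
The group $U$ is commutative, so in characteristic zero we may use the exponential. In characteristic $p$ the group $U$ is also killed by $p$, hence isomorphic to $\Ga^\nu$ for some $\nu\geq1$.

Every nonzero equivariant homomorphism $f:U\to W$ to a simple representation is an isogeny. Indeed, the Lie algebra of its image is a nonzero subrepresentation of $W$, and $(\ker f)^0_{\mathrm{red}}$ is a proper $G$-stable subgroup. Such homomorphisms exist: take a simple subrepresentation $W^\vee$ of the space of additive functions on $U$. Choose $f$ of minimal degree. Its differential is zero or bijective. If it were zero, the $p$-th roots of the elements of $W^\vee$ would define such an isogeny of smaller degree. So $f$ is \'etale. Let $K$ be its kernel, of order $p^r$, and suppose that $r>0$.

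Let $W'=K\otimes_{\FF_p}\Ga$, a representation of $G$ of dimension $r$, and let $\wp:W'\to W'$ be the isogeny given by $w\mapsto w^p-w$ on $\Ga$. It is equivariant with kernel $K$. Over $\kb$ there is a unique homomorphism $y:U\to W'$ that is the identity on $K$ and satisfies $\wp\circ y=\lambda\circ f$ for a linear map $\lambda:W\to W'$. To see this, extend a coordinate $K\to\FF_p$ to an additive function $y_1$ on $U$. Then $y_1^p-y_1$ is an additive polynomial on $W$, and there is exactly one additive polynomial $z$ on $W$ for which $(y_1-z)^p-(y_1-z)$ is linear. By uniqueness, $y$ and $\lambda$ are equivariant and defined over $k$. As $U$ is connected and $y\neq0$, the map $\lambda$ is nonzero, hence injective. Thus $y$ identifies $U$ with $\wp^{-1}(\lambda W)$.

Let $W'/W''$ be a simple quotient of $W'$. Since $K$ spans $W'$, the map $U\to W'/W''$ is nonzero, hence an isogeny, and $\dim W''=r-\nu$. Its kernel $W''\cap\wp^{-1}(\lambda W)$ is a finite subscheme of $W''$ defined by $r-\nu$ equations of degree at most $p$. By B\'ezout's theorem it has length at most $p^{r-\nu}<p^r$, contradicting the choice of $f$. Hence $f$ is an isomorphism.
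\end{proof}

The group $N=L\rtimes G$ acts on $L$ by $(l,g)\cdot x=lgxg^{-1}$. It suffices to construct a smooth projective $N$-equivariant compactification $\bar L$ of $L$. Indeed, we can then take $Y=G\times^L\bar L$, which is projective because $\bar L$ has an $L$-linearized ample line bundle, and let $G\times G$ act by
\[
(a,b)\cdot[g,x]=[agb^{-1},bxb^{-1}].
\]
Let $U_0$ be the unipotent radical of $L$, and choose a maximal chain $U_0\supsetneq U_1\supsetneq\dots\supsetneq 1$ of connected algebraic subgroups normal in $G$. We compactify $L_i=L/U_i$ by induction on $i$.

The group $L_0$ is reductive. Over $\kb$, fix a maximal torus and a Borel subgroup containing it. By \cite[\S6.2]{BK}, a smooth projective fan that refines the Weyl chambers and is stable under the Weyl group determines a unique toroidal $L_0\times L_0$-equivariant compactification $\bar L_0$, which is smooth and projective. Since $G^0$ acts on $L_0$ by inner automorphisms, $G(\kb)\rtimes\mathrm{Gal}(\kb/k)$ acts on the based root datum through a finite group. By \cite{CHS}, a complete fan has a smooth projective subdivision stable under any given finite group of lattice automorphisms. So we may choose our fan stable under this action as well. By uniqueness, the action of $N$ and that of the Galois group extend to $\bar L_0$. Being projective, $\bar L_0$ descends to $k$.

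Suppose that $\bar L_i$ has been constructed. Since $L_i$ is affine, its complement is an $N$-stable divisor $\partial$. By Lemma \ref{lem:linear}, $W=U_i/U_{i+1}$ is a representation of $G$. The $W$-torsor $L_{i+1}\to L_i$ has affine base, so it is trivial. On $L_{i+1}\cong L_i\times W$ an element $\eta=(l,g)$ of $N$ acts by
\[
\eta\cdot(x,w)=(\eta\cdot x,\ g\cdot w+c(\eta,x))
\]
for some morphism $c:N\times L_i\to W$. Let $j$ bound the orders of the poles of $c$ along $N\times\partial$. The vector bundle $\mathcal W=\cO(j\partial)\otimes W$ on $\bar L_i$ is $N$-linearized, and $c$ is a regular section of its pullback under the action map $N\times\bar L_i\to\bar L_i$. So the same formula defines an action of $N$ on the total space of $\mathcal W$, by affine maps on the fibres. This action extends to the projective completion of $\mathcal W$, which we take as $\bar L_{i+1}$. Theorem \ref{thm:compact} follows. \qed

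\subsection{A curve with a free action of $F$}\label{sect:curve}

It remains to prove Theorem \ref{thm:curve}. For infinite $k$ we build a union of lines satisfying (a), smooth it so as to obtain (b), and choose the smoothing parameter so as to obtain (c). Finite fields are treated in a fourth step.

We start from the Godeaux--Serre construction. Let $f$ be the order of $F$ and let $\PP^N$ be the projective space of the sum of $f+3$ copies of the regular representation of $F$; thus $N\geq3$. Let $P\subset\PP^N$ be the open set of points whose $f$ translates are linearly independent. The group $F$ acts freely on $P$. Each linear relation among the translates imposes at least $f+3$ conditions, and the relations are parametrized by $\PP^{f-1}$. So the complement of $P$ has codimension at least $4$.

\subsubsection{Step 1: a union of lines}

Assume that $k$ is infinite. Put $\delta=rf[k':k]$ and take any integer $\nu\geq m\delta+N+6$. Choose general linear forms $\lambda_{ij}$ over $k$, for $1\leq i\leq N-1$ and $1\leq j\leq\nu$. The forms
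\[
a_i=\prod_{j}\prod_{g\in F(\kb)}g\lambda_{ij}
\]
are invariant and defined over $k$. Let $\tC_0=\{a_1=\dots=a_{N-1}=0\}$. Each $a_i$ in turn lowers the dimension of the $F$-stable set $\PP^N\setminus P$, so $\tC_0\subset P$.

Call the hyperplanes $\{g\lambda_{ij}=0\}$ \emph{walls}. For a fixed point of $P$, lying on $c$ given walls amounts to $c$ independent linear conditions on the $\lambda_{ij}$. Hence any $c$ walls meet $P$ in dimension at most $N-c$. It follows that every point of $\tC_0$ lies on $N-1$ or $N$ walls, which are in general position. So $\tC_0$ is geometrically a nodal union of lines, connected because it is a complete intersection. Each line $\Lambda$ is an intersection of $N-1$ walls, and its nodes are its intersections with the other walls. Since $2(N-1)>N$, we have $g\Lambda\cap\Lambda=\emptyset$ for $g\neq1$.

\begin{lemma}\label{lem:lines}
For $F_0$ normal in $F_\kb$, the stable curve $\tC_{0,\kb}/F_0$ has automorphism group $F(\kb)/F_0$.
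\end{lemma}

\begin{proof}
We claim that an isomorphism $\theta:\Lambda\to\Lambda'$ between two of the lines, sending nodes to nodes, is induced by $F(\kb)$. This is a constructible condition on the $\lambda_{ij}$, so we may check it when their coefficients are independent indeterminates over $\kb$. The two lines, three nodes of $\Lambda$ and their images involve at most $2(N-1)+6$ of the forms, and they determine $\theta$. Let $\Pi$ be the hyperplane defined by one of the remaining forms. The node $\Lambda\cap\Pi$ is not defined over the field generated by the coefficients of all the other forms, so neither is its image. This image is therefore $\Lambda'\cap g\Pi$ for some $g$. Thus $g^{-1}\theta$ sends $\Lambda\cap\Pi$ into $\Pi$ for the generic hyperplane $\Pi$. So every hyperplane through a point $x\in\Lambda$ contains $g^{-1}\theta(x)$, that is, $\theta(x)=gx$.

Each line maps isomorphically onto a component of $\tC_{0,\kb}/F_0$, and this map matches the nodes. By the claim, an automorphism of the quotient agrees on each component with an element of $F(\kb)/F_0$. This group acts freely and the curve is connected, so the element is the same on all components.
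\end{proof}

\subsubsection{Step 2: smoothing}

The line $\{\lambda_{11}=\dots=\lambda_{N-1,1}=0\}$ is defined over $k$ and embeds in $P/F$. Choose on it $r$ closed points with residue field $k'$, away from the nodes. Let $x_1,\dots,x_r$ be their images in $P/F$, and $\Sigma\subset P$ the preimage of the $x_i$; it has degree $\delta$. As $\nu\geq r[k':k]$, there is a form $\beta$ of degree $\nu$ over $k$ that vanishes at the $r$ points and at no node. Put $b=\prod_g g\beta$ and
\[
\tC_s=\{a_1+sb=\dots=a_{N-1}+sb=0\}\qquad(s\in\mathbb A^1).
\]
Over a neighbourhood $S$ of $0$ this is a flat family of geometrically connected $F$-stable curves in $P$, all containing $\Sigma$. Since $b$ does not vanish at the nodes of $\tC_0$, the total space is smooth there. After shrinking $S$, the curve $\tC_s$ is therefore smooth for $s\neq0$.

The quotients $\tC_{s,\kb}/F_0$ form a family of stable curves, whose automorphism scheme is finite and unramified over $S_\kb$ by \cite[Theorem 1.11]{DM}. So the order of the automorphism group is upper semicontinuous. By Lemma \ref{lem:lines}, after shrinking $S$ again, (a) holds for all $s\in S$.

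The canonical bundle of $\tC_s$ is $\omega=\cO((N-1)f\nu-N-1)$. In particular the genus of $\tC_s/F$ tends to infinity with $\nu$. Forms of degree at least $m\delta-1$ surject onto the functions on any subscheme of length $m\delta$. Hence $m\Sigma$ imposes independent conditions on $H^0(\omega)$, and Riemann--Roch gives $h^0(\cO(m\Sigma))=1$. This is (b).

\subsubsection{Step 3: choice of the parameter}

Let $S^*=S\setminus\{0\}$ and let $J_s$ be the Jacobian of $\tC_s$. We look for $s\in S^*(k)$ such that $\Hom(J_{s,\kb},A_\kb)=0$. We use the fact that a curve whose reduction is a nodal union of lines has a Jacobian with purely toric reduction \cite[\S\S9.2, 9.7]{BLR}.

Suppose first that $k$ is not algebraic over a finite field. Choose an infinite finitely generated subring $R\subset k$ that contains the coefficients of $b$ and the $a_i$, over which $A$ extends to an abelian scheme and all the geometric fibres of $\tC_0$ are nodal unions of lines. The ring $R$ is not a field, so a maximal ideal $\mathfrak m$ is infinite and contains some $s\in S^*(k)$. At a discrete valuation ring dominating $R_{\mathfrak m}$, the abelian variety $J_s$ has purely toric reduction and $A$ has good reduction. These properties pass to finite extensions and to isogeny factors, so $\Hom(J_{s,\kb},A_\kb)=0$.

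Suppose now that $k$ is infinite and algebraic over $\FF_p$. The family, the lines and nodes of $\tC_0$, and $A$ are defined over some $\FF_q\subset k$, after the following harmless adjustment: the lines and nodes need only be defined over a finite extension of $\FF_q$. There is a prime $\ell\neq p$ such that $\FF_{q^j}\subset k$ for arbitrarily large $j$ prime to $\ell$. Indeed, if one prime $\ell_1$ fails, then $\FF_{q^j}\subset k$ for all powers $j$ of $\ell_1$, and any other prime works. Let $J$ be the relative Jacobian over $S^*$. Let $c$ be a common multiple of the orders of the roots of unity of degree at most $4\dim J_s\dim A$ over $\mathbb Q$. For $\gamma\in\pi_1(S^*_{\FF_q})$, let $\mathcal R(\gamma)\in\mathbb Z_\ell$ be the resultant of the characteristic polynomials of $\gamma^c$ on $T_\ell J$ and on $T_\ell A$. This is a continuous class function.

If $s\in S^*(\FF_{q^j})$ and $\Hom(J_{s,\kb},A_\kb)\neq0$, then some Frobenius eigenvalues of $J_s$ and of $A$ over $\FF_{q^j}$ differ by a root of unity. Its order divides $c$, so $\mathcal R(\mathrm{Frob}_s)=0$. On the other hand, let $\Phi$ be a lift of the Frobenius of $\FF_q$ to a decomposition group at $0$. Since $J$ has toric reduction at $0$, the eigenvalues of $\Phi$ on $T_\ell J$ are of the form $\zeta$ or $q\zeta$, with $\zeta$ a root of unity. Those on $T_\ell A$ have absolute value $q^{1/2}$. So, up to a unit, $\mathcal R(\Phi^j)$ is a product of factors $\xi^j-1$, where the $\xi$ are fixed $\ell$-adic units that are not roots of unity. The valuations of these factors are bounded as $j$ ranges over the integers prime to $\ell$. Hence there is an integer $w$ with $\mathcal R(\Phi^j)\not\equiv0\pmod{\ell^w}$ for all such $j$.

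The function $\mathcal R$ modulo $\ell^w$ factors through a finite quotient of $\pi_1(S^*_{\FF_q})$. By the Chebotarev theorem for function fields, for every large $j$ the image of $\Phi^j$ in this quotient is the Frobenius of a point $s\in S^*(\FF_{q^j})$. Taking $j$ prime to $\ell$ with $\FF_{q^j}\subset k$, we obtain $s\in S^*(k)$ with $\mathcal R(\mathrm{Frob}_s)\neq0$. This proves (c).

\subsubsection{Step 4: finite fields}

Let $k=\FF_q$; we need only (a) and (b). We use the Castelnuovo--Severi inequality in the manner of \cite{MV}.

Apply Poonen's Bertini theorem \cite[Theorem 1.2]{Po} $N-1$ times to $P/F\subset\PP^N/F$. At each stage, require the hypersurface to miss a chosen point on each component of what remains of the boundary. This gives a smooth complete curve $D\subset P/F$ whose preimage $\tD$ is a complete intersection of large degree in $\PP^N$. So $\tD$ is geometrically connected and $D$ has genus at least $2$. By Weil's estimate there are distinct closed points $x_1,\dots,x_r\in D$, with residue fields containing $k'$, over which $\tD\to D$ is trivial.

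Let $F_0$ be normal in $F_\kb$, write $\pi:\tD_\kb/F_0\to D_\kb$ for the projection, and let $\sigma$ be an automorphism of $\tD_\kb/F_0$ not induced by $F(\kb)$. There are finitely many such pairs $(F_0,\sigma)$. Choose $t\in k(D)$ with $t\pi\sigma\neq t\pi$. For $j$ large and divisible, and $0\leq a<j$, the equation $t\pi\sigma(z)=t\pi(z)^{q^a}$ has $O(q^{j/2})$ solutions over $\FF_{q^j}$, as in \S\ref{sect:cover}. Hence for infinitely many $z$ the points $\pi(z)$ and $\pi\sigma(z)$ lie over different closed points $y_\sigma,y'_\sigma$ of $D$. Choose one such $z$ for each pair, so that all the $x_i,y_\sigma,y'_\sigma$ are distinct, and choose one more closed point $y$.

Fix an odd prime $\ell>m$ different from the characteristic. By weak approximation there is a monic polynomial of degree $\ell$ over $k(D)$ with the following properties:
\begin{itemize}
\item it is Eisenstein at the $x_i$, at the $y_\sigma$, and at as many further points as we wish;
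\item it has separable reduction at the $y'_\sigma$;
\item at $y$ it reduces to $T^{\ell-1}(T-1)$ and its constant term is a uniformizer.
\end{itemize}
Let $C\to D$ be the corresponding cover and put $\tC=\tD\times_DC$. Because of the total ramification, $\tC$ is geometrically connected, and the genus of $C$ is as large as we wish. Each cover $\tC_\kb/F_0\to\tD_\kb/F_0$ has degree $\ell$, and is not Galois since it has ramification indices $1$ and $\ell-1$ over $y$.

The Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{St} bounds the genus of a function field generated by two subfields in terms of their genera and indices. As $\ell$ is prime, it has two consequences once the genus of $C$ is large enough.

First, let $\Sigma\subset\tC$ be the reduced preimage of the $x_i$, whose degree does not depend on the further ramification. Every element of $H^0(\tC,\cO(m\Sigma))$ comes from $\tD$. The orders of its poles are then multiples of $\ell>m$, so it is constant. This gives (b) for the points of $C$ above the $x_i$.

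Second, every automorphism of $\tC_\kb/F_0$ descends to $\tD_\kb/F_0$. The induced automorphism preserves the branch locus, so it is none of the $\sigma$ above, and it comes from $F(\kb)$. A cover of prime degree that is not Galois has no nontrivial deck transformation, and (a) follows. The proof of Theorem \ref{thm:curve} is complete. \qed

\end{document}
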